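# A short proof of the classification of amply regular graphs with $k=2\mu+1$ and diameter at least four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Koolen and Lv classified the amply regular graphs of diameter at least four with $\mu=(k-1)/2\ge 2$. We give a short proof that uses no external results. One sum of squares and a parity observation settle all $k\ge7$ at once. The case $k=5$, which contains both exceptional graphs, is settled by hand.

## 1. Introduction

Graphs are finite and simple. We write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $\Gamma(x)=\Gamma_1(x)$. A $k$-regular graph on $v$ vertices is *amply regular* with parameters $(v,k,\lambda,\mu)$ if adjacent vertices have exactly $\lambda$ common neighbours and vertices at distance two have exactly $\mu$.

A $GDDDP(2,k+1;k;0,\mu)$, or *group divisible design with the dual property* with these parameters, is an incidence structure satisfying the following conditions, and also the same conditions with points and blocks interchanged.

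- Every block has $k$ points.
- The points are partitioned into $k+1$ pairs. Two points of the same pair lie in no common block, and two points of different pairs lie in exactly $\mu$ common blocks.

Its incidence graph has $4k+4$ vertices. Let $\Lambda$ be the incidence graph of the $2$-$(7,4,2)$ design, whose blocks are the complements of the lines of the Fano plane. The symbol $\square$ denotes the Cartesian product.

**Theorem** (Jin, Koolen and Lv [5]). *Let $\Gamma$ be a connected amply regular graph with diameter $d\ge4$ and parameters $(v,k,\lambda,\mu)$, where $k=2\mu+1\ge5$. Then exactly one of the following holds.*

1. *$\Gamma$ is the $5$-cube.*
2. *$\Gamma$ is $K_2\square\Lambda$, which has diameter $4$ and parameters $(28,5,0,2)$.*
3. *$\Gamma$ is the incidence graph of a $GDDDP(2,k+1;k;0,\frac{k-1}{2})$.*

### Previous work

An amply regular graph with $d\ge4$ has $\mu\le k/2$, with equality only for polygons and Hadamard graphs [2, Theorem 1.9.3]. The range $\mu>k/3$ was treated for distance-regular graphs by Koolen and Park [6], and for $2$-walk-regular graphs by Qiao, Park and Koolen [7]. The recent related classification of Qiao and Xia [8] also assumes $2$-walk-regularity.

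To my knowledge, the only previous proof of the Theorem is the one in [5]. It first obtains $\lambda=0$ and $d\le5$ with the help of results from [2], and then treats the two diameters separately.

- For $d=5$, it proves an inequality for the numbers $c_3(x,y)$ and deduces distance-regularity. It then folds the graph and applies the classification of strongly regular graphs with smallest eigenvalue $-2$.
- For $d=4$, it restricts $|\Gamma_4(x)|$ by an averaging inequality. The surviving cases $|\Gamma_4(x)|=k-1$, $k=7$ and $k=5$ each need a further argument. The last is taken from Brouwer's classification of small $(0,2)$-graphs [1].

### What is new

The contribution of this note is the proof. Its main step is Lemma 3, a count inside a single neighbourhood. For every $k\ge7$, it implies that two vertices at distance four have the same second neighbourhood, and the design can then be read off. We need no diameter bound, no distinction between $d=4$ and $d=5$, and no eigenvalues. Neither of the two classifications above is used, since Section 4 derives both exceptional graphs directly.

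Three elementary ingredients are kept from [5]: the splitting of a neighbourhood into parts of sizes $\mu,\mu,1$, the passage to the bipartite double, and the construction of the design from pairs of vertices at distance four. Second-moment counts of block intersections are classical in design theory; see Connor [3]. The encoding of vertices by cycles in Section 4 is the method of Hussain chains for biplanes [4]. All citations are for credit only.

Throughout, $\Gamma$ satisfies the hypotheses of the Theorem.

## 2. Reduction to a bound for bipartite graphs

**Lemma 1.** *We have $\lambda=0$, and $|\Gamma_2(u)|=2k$ for every vertex $u$.*

*Proof.* Take $x,z$ at distance four and $m$ at distance two from both. The sets $X=\Gamma(m)\cap\Gamma(x)$ and $Z=\Gamma(m)\cap\Gamma(z)$ have size $\mu$, are disjoint, and have no edges between them. Thus $\Gamma(m)=X\cup Z\cup\{w\}$ for one further vertex $w$.

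The graph induced on $\Gamma(m)$ is $\lambda$-regular. In it, a vertex of $X\cup Z$ has degree at most $\mu$, with equality only if it is adjacent to $w$. So $\lambda\le\mu$, and $\lambda=\mu$ would give $w$ degree $2\mu\neq\lambda$. Hence $\lambda<\mu$.

Counting the edges between $\Gamma(u)$ and $\Gamma_2(u)$ gives
$$\mu\,|\Gamma_2(u)|=k(k-1-\lambda)=(2\mu+1)(2\mu-\lambda).$$
So $\mu$ divides $\lambda$. Therefore $\lambda=0$ and $|\Gamma_2(u)|=2k$. ∎

If $\Gamma$ is bipartite, then by regularity its two colour classes have the same size, which we call $n$. Sections 3 and 4 prove the following.

**Proposition 2.** *If $\Gamma$ is bipartite, then $n\le 2k+2$, or $\Gamma$ is the $5$-cube or $K_2\square\Lambda$.*

*Proof of the Theorem from Proposition 2.* The graphs in (1), (2) and (3) have $32$, $28$ and $4k+4$ vertices, and $k=5$ in the first two cases. So the cases are mutually exclusive, and in each of them there are at most $6k+2$ vertices.

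Suppose that $\Gamma$ is bipartite and is not as in (1) or (2). Some two vertices are at distance four, so $n\ge2k+2$ by Lemma 1, and hence $n=2k+2$. Each vertex therefore has $\mu$ common neighbours with $2k$ of the other vertices in its class, and none with the single remaining one. This partitions each class into $k+1$ pairs and gives (3).

Suppose that $\Gamma$ is not bipartite. Its bipartite double has vertex set $V(\Gamma)\times\{0,1\}$, with $(u,0)\sim(u',1)$ whenever $u\sim u'$. The double is connected, bipartite and $k$-regular. As $\Gamma$ has no triangles, the double is amply regular with the same $\mu$. Its diameter is at least four, because its walks project to walks of $\Gamma$. The bipartite case now gives $2v\le 6k+2$. But $v>1+k+2k$ by Lemma 1, a contradiction. ∎

From now on $\Gamma$ is bipartite. In particular, any two distinct vertices have $0$ or $\mu$ common neighbours.

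## 3. Proof of Proposition 2 for $k\ge7$

Here $\mu\ge3$.

**Lemma 3.** *Let $x,y,z$ be distinct vertices of $\Gamma_2(m)$, for some vertex $m$. If $x$ and $z$ have no common neighbour, then $y$ has a common neighbour with each of them.*

*Proof.* The sets $X=\Gamma(m)\cap\Gamma(x)$ and $Z=\Gamma(m)\cap\Gamma(z)$ are disjoint, so again $\Gamma(m)=X\cup Z\cup\{w\}$. For each vertex $u$ put
$$p_u=|\Gamma(u)\cap X|,\qquad q_u=|\Gamma(u)\cap Z|.$$
Any two distinct vertices of $\Gamma(m)$ have $\mu$ common neighbours. Summing over all vertices $u$, we get
$$\sum p_u^2=\sum q_u^2=\mu k+\mu^2(\mu-1),\qquad \sum p_uq_u=\mu^3.$$
Hence $\sum(p_u-q_u)^2=2\mu(k-\mu)=2\mu^2+2\mu$. The vertices $x$ and $z$ contribute $\mu^2$ each. So, with $R=\Gamma_2(m)\setminus\{x,z\}$,
$$\sum_{u\in R}(p_u-q_u)^2\le 2\mu. \tag{$\dagger$}$$

By Lemma 1, $|R|=4\mu$. The $2\mu$ neighbours of $w$ other than $m$ lie in $R$ and have $p_u+q_u=\mu-1$. The other $2\mu$ vertices of $R$ have $p_u+q_u=\mu$. Thus $2\mu$ of the terms in $(\dagger)$ are odd, which forces every term to be $0$ or $1$.

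In particular $|p_y-q_y|\le1$. Since $p_y+q_y\ge\mu-1\ge2$, both $p_y$ and $q_y$ are positive. ∎

Now take $x,z$ at distance four, and let $M=\Gamma_2(x)\cap\Gamma_2(z)$, a nonempty set. By Lemma 3,
$$\Gamma_2(m)\subseteq M\cup\{x,z\}\quad\text{for every } m\in M. \tag{$\ddagger$}$$
As $|\Gamma_2(m)|=2k$, the set $M$ contains two distinct vertices $m,m'$.

Suppose that $y\in\Gamma_2(x)\setminus M$. By $(\ddagger)$, $y$ has no common neighbour with $m$ and none with $m'$. This contradicts Lemma 3, applied to the three vertices $y,m,m'$ of $\Gamma_2(x)$. Hence $\Gamma_2(x)=M$, and by symmetry $\Gamma_2(z)=M$.

Together with $(\ddagger)$, this shows that a walk of length two starting in $M\cup\{x,z\}$ also ends there. As $\Gamma$ is connected, this set is a whole colour class. So $n=2k+2$. ∎

## 4. Proof of Proposition 2 for $k=5$

Here any two distinct vertices have $0$ or $2$ common neighbours. Fix a vertex $x$ and regard its neighbours as the *points* $1,\dots,5$ of a complete graph $K_5$. Two points have exactly one common neighbour other than $x$, and each vertex of $\Gamma_2(x)$ is adjacent to exactly two points. So we identify $\Gamma_2(x)$ with the set of edges of $K_5$. In this section, "edge" always means an edge of $K_5$.

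A vertex $u\in\Gamma_3(x)$ has $0$ or $2$ common neighbours with each point. The edges adjacent to $u$ therefore form a nonempty union of disjoint cycles. On five points this is a single cycle, which we call a *face*. Distinct vertices give distinct faces, since they have at most two common neighbours. So we identify $\Gamma_3(x)$ with the set of faces. We write a cycle by listing its points in cyclic order.

We use three facts.

- **(a)** Each edge lies in exactly three faces.
- **(b)** Two edges with a common point lie in exactly one common face. Two disjoint edges lie in $0$ or $2$ common faces.
- **(c)** Let $z\in\Gamma_4(x)$ be adjacent to a face $F$. For each edge $e$ of $F$, the vertex $z$ is adjacent to exactly one other face through $e$. Two faces adjacent to $z$ share at most one edge, so different edges of $F$ give different faces.

Fact (a) holds because $k-\mu=3$. For (b), count the common neighbours of the two edges. For (c), count those of $z$ and $e$, and those of the two faces.

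Suppose first that no face is a triangle. By (a) the lengths of the faces sum to $30$, so there are at most $7$ faces. By (c), each vertex of $\Gamma_4(x)$ has all five of its neighbours in $\Gamma_3(x)$, so $\Gamma_5(x)=\emptyset$. Hence $n=5+|\Gamma_3(x)|\le12=2k+2$, as required.

**Lemma 4.** *If some face is a triangle, then up to relabelling the faces are either*

- *(A) the ten triangles of $K_5$, or*
- *(B) the three quadrangles on $\{1,2,3,4\}$ and the six triangles through the point $5$.*

*Proof.* Let $T=ijl$ be a triangular face, and let $a,b$ be the other two points. We claim:

$(*)$ *No face other than $T$ contains both the edge $ij$ and the point $l$.*

By (b), any such face avoids $il$ and $jl$, so it contains $al$ and $bl$. Given one such face, (b) provides a second face through the disjoint edges $ij$ and $al$. This is not $T$, so it too contains $al$ and $bl$, contrary to (b). This proves $(*)$.

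The other two faces through $ij$ therefore lie on $\{i,j,a,b\}$. A triangle and a quadrangle of $K_4$ always share two adjacent edges. So by (b) these two faces are either the triangles $ija,ijb$ or the quadrangles $ijab,ijba$.

If the first alternative holds for every edge of every triangular face, then any triangle sharing an edge with a triangular face is itself a face. Hence all ten triangles are faces.

Otherwise we may assume that the faces through $12$ are $125$, $1234$ and $1243$. The face through $13$ and $23$ is none of these, so it avoids $12$. It avoids $15$ and $25$ by $(*)$ applied to $125$. Hence it is $1324$, and all three quadrangles on $\{1,2,3,4\}$ are faces. Whenever $\{i,j,a,b\}=\{1,2,3,4\}$, the faces $ijab$ and $ijba$ together contain $ia,ib,ja,jb$. By (b), the third face through $ij$ is then $ij5$.

In both cases the faces found cover each edge three times, so there are no others. ∎

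It remains to show that in each case the faces determine $\Gamma$.

**Case (A).** By (c), a vertex $z\in\Gamma_4(x)$ is adjacent to $t\in\{4,5\}$ triangles, which cover each edge $0$ or $2$ times. So $3t$ is even and $t=4$. By (c) again, these triangles have the form $ijl$, $ija$, $ilb$, $jlc$ with $a,b,c\notin\{i,j,l\}$, and any two of them share an edge. Hence $a=b=c$, and they are the four triangles in a $4$-set of points.

Conversely, two triangles in a given $4$-set have exactly one common neighbour in $\Gamma_2(x)$, and so exactly one in $\Gamma_4(x)$. This identifies $\Gamma_4(x)$ with the five $4$-sets.

Each $4$-set has exactly one neighbour in $\Gamma_5(x)$. Any two $4$-sets have exactly one common neighbour in $\Gamma_3(x)$, so their neighbours in $\Gamma_5(x)$ coincide. Thus $\Gamma_5(x)$ is a single vertex, whose five neighbours are the $4$-sets. So $\Gamma$ is the graph on the subsets of $\{1,\dots,5\}$ in which sets differing in one element are adjacent. This is the $5$-cube.

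**Case (B).** Let $z\in\Gamma_4(x)$. The other two faces through the edge $ij$ of a triangle $ij5$ are quadrangles, so by (c) $z$ is adjacent to a quadrangle $Q$. Any two of the quadrangles share two edges, so $z$ is adjacent to no other quadrangle. By (c), the five neighbours of $z$ are therefore $Q$ and the four triangles $ij5$ with $ij$ an edge of $Q$.

Each quadrangle has exactly one neighbour in $\Gamma_4(x)$. So $\Gamma_4(x)$ consists of three vertices with prescribed neighbourhoods, and $\Gamma_5(x)=\emptyset$. Thus, up to isomorphism, at most one graph arises in Case (B).

Finally, $K_2\square\Lambda$ is connected, bipartite and $5$-regular, and has diameter $1+3=4$. Two vertices in the same copy of $\Lambda$ have $0$ or $2$ common neighbours. Two vertices in different copies have $2$ common neighbours if their projections to $\Lambda$ are adjacent, and none otherwise. So the analysis of this section applies to $K_2\square\Lambda$. It has $n=14$, so it has a triangular face and is not the $5$-cube. It is therefore the graph of Case (B).

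This completes the proof of Proposition 2, and hence of the Theorem. ∎
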